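\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{latexsym,amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\G}{\widetilde{G}}
\newcommand{\B}{\widetilde{B}}
\newcommand{\Galg}{\mathbf{G}}
\newcommand{\s}{\sigma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Wb}{\overline{\mathcal{W}}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Cen}{\operatorname{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Su}{\operatorname{Sz}}
\newcommand{\cyc}[1]{\langle #1\rangle}
\newcommand{\semi}[1]{\rtimes\langle #1\rangle}

\newtheorem{lemme}{Lemma}[section]
\newtheorem{theoreme}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remarque}{Remark}[section]
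\newenvironment{preuve}{\noindent{\bf Proof }---\ }{\hfill$\Box$\par\medskip}

\title{\bf The outer characters of $B_2(q)\semi\s$ by counting absolute points, and consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\begin{center}{\sc abstract}\end{center}
We give a short proof of Brunat's theorem on the character table of the extension of $B_2(2^{2n+1})$ by its exceptional graph automorphism. One character is found by counting absolute points in the symplectic quadrangle. After an induction from the Borel subgroup, all the others are forced by a congruence modulo~$2$. The same count gives the roots of unity of the cuspidal unipotent characters of the Suzuki group.
\end{quote}

\section{Introduction}

Let $n\geq 0$, $\theta=2^n$ and $q=2\theta^2$. The group $G=B_2(q)=\operatorname{Sp}_4(q)$ has an exceptional automorphism $\s$ of order~$2$, whose fixed points form the Suzuki group $S=\Su(q)$. Put $\G=G\semi\s$. The characters of $G$ are known from Enomoto~\cite{Eno}. To obtain those of $\G$, one must evaluate the extensions of the $\s$-stable ones on the coset $G\s$. Brunat did this in~\cite{Br} (see also~\cite{BrNote}), and deduced the eigenvalues of Frobenius attached to the cuspidal unipotent characters of~$S$. Our purpose is to give a simpler proof of his theorem. The notation is explained in Section~\ref{gen}.

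\begin{theoreme}[{\cite[Th.~1.1]{Br}}]\label{main}
For every $n\geq0$, exactly $q+3$ irreducible characters of $G$ are $\s$-stable, namely $1$, $\theta_1$, $\theta_4$, $\theta_5$ and the $\chi_\lambda$ for $\lambda\in E_0\cup E_1\cup E_2$. Their $2q+6$ extensions to $\G$ are given on $G\s$ by the rows of Table~\ref{outer} and the negatives of these rows.
\end{theoreme}

\begin{table}[ht]
\footnotesize
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c|c|c|c|c}
&\s&x_a\s&x_{a+b}\s&x_ax_{a+b}\s&s\s,\ s\in A_0^\#&s\s,\ s\in A_1^\#&s\s,\ s\in A_2^\#\\
|\Cen_{\G}|&2q^2(q-1)(q^2+1)&4q&2q^2&4q&2d_0&2d_1&2d_2\\\hline
1&1&1&1&1&1&1&1\\
\widetilde\theta_4&q^2&0&0&0&1&-1&-1\\
\widetilde\theta_1&\theta(q-1)&\theta&-\theta&-\theta&0&1&-1\\
\widetilde\theta_5&\theta(q-1)&-\theta&-\theta&\theta&0&1&-1\\
\widetilde\chi_\lambda,\ \lambda\in E_0&q^2+1&1&1&1&[\lambda](s)&0&0\\
\widetilde\chi_\lambda,\ \lambda\in E_1&(q-1)(q-2\theta+1)&-1&2\theta-1&-1&0&-[\lambda](s)&0\\
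\widetilde\chi_\lambda,\ \lambda\in E_2&(q-1)(q+2\theta+1)&-1&-2\theta-1&-1&0&0&-[\lambda](s)
\end{array}$$
\caption{The outer classes and outer character values of $\G$.\label{outer}}
\end{table}

The proof in~\cite{Br}, which is the only one we know, induces the irreducible characters of $S\times\cyc\s$ to $\G$ and decomposes them. This leaves $\widetilde\theta_1$ and $\widetilde\theta_5$ undetermined. They are separated using the classes of an auxiliary group of order $8q^2$, their fusion, and the character table of a Borel subgroup. We need none of these steps. We compute $\widetilde\theta_1$ first, from a count that comes down to one additive equation over $\F_q$. A parity argument then gives $\widetilde\theta_5$ and the last two families together. From the table of $G$ we use little more than the degrees and the values on one cyclic torus.

We keep two steps of~\cite{Br}: counting the outer classes by the Shintani correspondence, and inducing linear characters of the Borel subgroup. The other tools are also classical. Absolute points were related to the spectrum of the incidence matrix by Hoffman, Newman, Straus and Taussky~\cite{HNST} for projective planes. For quadrangles, formula~(\ref{trace}) below goes back to Payne in the case of polarities (see~\cite[\S1.8]{PT}), and to Temmermans, Thas and Van Maldeghem~\cite{TTV} for dualities. Hayata and Tsushima~\cite{HT} use a similar identity for field automorphisms in the opposite direction, to deduce counts from character values. The argument of \S\ref{last} combines the exceptional characters of Brauer and Suzuki with the congruence familiar from the Glauberman correspondence.

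Section~\ref{gen} states the known results that we use, and Section~\ref{proof} proves Theorem~\ref{main}. In Section~\ref{shin} we recover the Shintani descents and the roots of unity found in~\cite{Br}.

\section{Generalities}\label{gen}

\subsection{The group of type $B_2$}

Let $\Galg=\operatorname{Sp}_4(\overline\F_2)$ be defined by the form with antidiagonal matrix in a basis $e_1,\dots,e_4$, and put $h(t,u)=\operatorname{diag}(t,u,u^{-1},t^{-1})$. In terms of the matrix units $e_{jk}$, the positive root elements are
$$x_a(t)=1+t(e_{12}+e_{34}),\quad x_b(t)=1+te_{23},\quad x_{a+b}(t)=1+t(e_{13}+e_{24}),\quad x_{2a+b}(t)=1+te_{14}.$$
We omit the argument when it is~$1$. The elements $z(t,u)=x_{a+b}(t)x_{2a+b}(u)$ form a central subgroup $\mathbf K$ of the upper unitriangular subgroup $\mathbf U$ of $\Galg$, and
\begin{equation}\label{comm}
[x_a(t),x_b(u)]=z(tu,t^2u).
\end{equation}
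There is an endomorphism $F$ of $\Galg$ (see~\cite[\S12.3]{Carter}) which exchanges the permutation matrices $n_a=(12)(34)$ and $n_b=(23)$ and acts by
$$x_a(t)\mapsto x_b(t^{2\theta}),\quad x_b(t)\mapsto x_a(t^\theta),\quad z(t,u)\mapsto z(u^\theta,t^{2\theta}),\quad h(t,u)\mapsto h\big((tu)^\theta,(t/u)^\theta\big).$$
Its square raises matrix entries to the power $q$. We have $G=\Galg^{F^2}$, $S=\Galg^F$ and $\s=F|_G$. Let $B$ be the upper triangular subgroup of $G$, and put $U=\mathbf U\cap G$ and $K=\mathbf K\cap G$.

\subsection{Class functions on $G\s$}\label{coset}

The classes of $\G$ contained in $G\s$ are called {\it outer}; each is a single $G$-orbit. We give the class functions on $G\s$ the scalar product
$\cyc{\varphi,\varphi'}=|G|^{-1}\sum_{y\in G\s}\varphi(y)\overline{\varphi'(y)}$.
Every $\s$-stable $\chi\in\Irr(G)$ has two extensions to $\G$. We regard them as functions on $G\s$, where they are opposite, and write $\widetilde\chi$ for the one that is positive at $\s$, if there is one. By Clifford theory, a choice of one extension for each $\s$-stable $\chi$ is an orthonormal basis. Let $L$ be its $\Z$-span. Then $L$ contains the restriction of every character of $\G$, and {\it the elements of norm $1$ in $L$ are exactly the extensions of the $\s$-stable irreducible characters}.

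Let $y=g\s$. By the Lang--Steinberg theorem, $g=x^{-1}F(x)$ for some $x\in\Galg$. Put
\begin{equation}\label{defsh}
\sh(y)=F^2(x)x^{-1}=xy^2x^{-1}\in S.
\end{equation}
This defines a bijection from the outer classes to the classes of $S$, the {\it Shintani correspondence}, and $|\Cen_G(y)|=|\Cen_S(\sh(y))|$ (see~\cite{DM} or~\cite[Th.~2.1]{Harper}).

\subsection{The characters of the Suzuki group}\label{suz}

The following facts are due to Suzuki~\cite{Suzuki}. They are immediate for $q=2$, where $S$ is the Frobenius group of order~$20$.

The group $S$ has order $q^2(q-1)(q^2+1)$. It has cyclic subgroups $A_0,A_1,A_2$ of pairwise coprime odd orders
$$d_0=q-1,\qquad d_1=q+2\theta+1,\qquad d_2=q-2\theta+1,$$
with $A_0=\{h(t,t^{2\theta-1})\mid t\in\F_q^\times\}$. Every element of $A_i^\#=A_i\setminus\{1\}$ has centralizer $A_i$ in $S$, and the three sets $A_i^\#$ meet $q-1$ classes in all. There are four other classes. They contain $1,\rho,\rho^2,\rho^{-1}$, where $\rho=x_ax_bx_{a+b}$ has order~$4$, and their centralizers have orders $|S|,2q,q^2,2q$.

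A non-trivial $\lambda\in\Irr(A_i)$ has two conjugates $\lambda^{\pm1}$ under $\operatorname N_S(A_i)$ if $i=0$, and four conjugates $\lambda^{\pm1},\lambda^{\pm q}$ if $i=1,2$. Let $[\lambda]$ be their sum, and let $E_i$ be a set of representatives of these orbits. Thus
$$|E_0|=\tfrac12(q-2),\qquad |E_1|=\tfrac14(q+2\theta),\qquad |E_2|=\tfrac14(q-2\theta).$$
The irreducible characters $1,\St,\W,\Wb,X_\lambda,Y_\lambda,Z_\lambda$ of $S$ are listed in the appendix. The subgroup $S\cap B=U^\s A_0$ has index $q^2+1$. Its trivial character induces to $1+\St$, and the inflation of $\lambda\in E_0$ induces to $X_\lambda$.

\subsection{Some characters of $B_2(q)$}\label{eno}

We take the following from~\cite{Eno}. Let $\gamma$ generate $\F_q^\times$, and let $\gamma_0,\tau_0$ be complex roots of unity of orders $q-1$ and $q^2+1=d_1d_2$.

\begin{itemize}
\item[(a)] There are irreducible characters $\theta_1,\theta_4,\theta_5$ of degrees $\frac12q(q+1)^2$, $q^4$, $\frac12q(q-1)^2$. The first occurs in the permutation character on $\mathbb P^3(\F_q)$. The second is the Steinberg character, which occurs once in $\Ind_B^G1$.
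\item[(b)] Let $\phi_{k,l}$ be the linear character of $B/U$ sending $h(\gamma^r,\gamma^{r'})$ to $\gamma_0^{kr+lr'}$. Then $\chi_1(k,l)=\Ind_B^G\phi_{k,l}$ is irreducible if $k,l,k\pm l\not\equiv0\pmod{q-1}$.
\item[(c)] Every element of order dividing $q^2+1$ is conjugate into a cyclic group $T=\cyc\tau$ of that order. The elements of $T^\#$ have centralizer $T$ and no eigenvalue in $\F_q$, and $\theta_5=1$ on $T^\#$. For $k\not\equiv0\pmod{q^2+1}$ there is an irreducible character $\chi_5(k)$ of degree $(q^2-1)^2$ with
$$\chi_5(k)(\tau^r)=\tau_0^{kr}+\tau_0^{-kr}+\tau_0^{qkr}+\tau_0^{-qkr}\qquad(\tau^r\neq1).$$
Two characters $\chi_5(k)$ that agree on $T^\#$ are equal.
\item[(d)] The irreducible characters of degree prime to $q^2+1$ are $1,\theta_1,\theta_4,\theta_5$ and the $\chi_5(k)$.
\end{itemize}

We now define the $\chi_\lambda$. Take the generator $\pi_0=h(\gamma,\gamma^{2\theta-1})$ of $A_0$, and generators $\pi_1,\pi_2$ of $A_1,A_2$ conjugate to $\tau^{d_2},\tau^{d_1}$. Put $\varepsilon_0=\gamma_0^{4-4\theta}$, $\varepsilon_1=\tau_0^{d_2^2}$ and $\varepsilon_2=\tau_0^{d_1^2}$. Modulo $q-1$ we have
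\begin{equation}\label{units}
(2\theta-1)(2\theta+1)\equiv1,\qquad \theta(2-2\theta)\equiv2\theta-1,
\end{equation}
so $2\theta-1$ and $2-2\theta$ are units. In particular each $\varepsilon_i$ has order $d_i$. For $\lambda\in E_i$ with $\lambda(\pi_i)=\varepsilon_i^j$, let $\chi_\lambda$ be the irreducible character
$$\chi_1(j,(2\theta-1)j)\quad(i=0),\qquad \chi_5(d_2j)\quad(i=1),\qquad \chi_5(d_1j)\quad(i=2).$$
In~\cite{Br}, $\chi_\lambda$ is written $\chi_{\pi_i}(j)$ and $[\lambda](s)$ is written $\varepsilon_i^j(s)$. These labels have the following meaning. For $i=0$, the character $\phi_{j,(2\theta-1)j}$ is $\s$-stable and restricts to $\lambda$ on $A_0$. For $i=1,2$, we have $\chi_\lambda=[\lambda]$ on $A_i^\#$.

\subsection{The symplectic quadrangle}\label{quad}

The {\it points} are the one-dimensional subspaces of $\F_q^4$, and the {\it lines} are the totally isotropic two-dimensional subspaces. Their incidence graph $\Gamma$ is bipartite and $(q+1)$-regular, with diameter~$4$ and girth~$8$. The collinearity graph on the points has eigenvalues $q(q+1)$, $q-1$, $-q-1$, with multiplicities $1$, $\frac12q(q+1)^2$, $\frac12q(q^2+1)$ (see~\cite[\S\S1.2,~3.1]{PT}). As $G$ has rank~$3$ on the points, the three eigenspaces are irreducible. By~(a), the second affords~$\theta_1$.

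The edges of $\Gamma$ are called {\it flags}. Put
$$f_0=\{p_0,l_0\}=\{\cyc{e_1},\cyc{e_1,e_2}\},\qquad f_\infty=\{p_\infty,l_\infty\}=\{\cyc{e_4},\cyc{e_3,e_4}\}.$$
The group $G$ is transitive on the flags, and $f_0$ has stabilizer $B$. A flag is {\it opposite} to $f_0$ if both its vertices are at distance~$3$ from the set $f_0$. By the Bruhat decomposition, each such flag is $vf_\infty$ for a unique $v\in U$. The stabilizer of $l_\infty$ in $U$ is $U_a=x_a(\F_q)$.

The stabilizers $\cyc{B,n_b}$ and $\cyc{B,n_a}$ of $p_0$ and $l_0$ are exchanged by $\s$. So $\G$ acts on $\Gamma$, and the elements of $G\s$ exchange points and lines. The element $\s$ fixes the flags $f_0$ and $f_\infty=(n_an_b)^2f_0$.

\section{The irreducible characters of $B_2(q)\semi\s$}\label{proof}

\subsection{Absolute points}

A point $p$ is {\it absolute} for $y\in G\s$ if it lies on the line $yp$. The number $N(y)$ of absolute points depends only on the class of $y$.

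\begin{lemme}\label{count}
\begin{enumerate}
\item If $y\in B\s$ and $p\neq p_0$ is absolute for $y$, then $\{p,yp\}$ is opposite to $f_0$.
\item We have $N(\s)=q^2+1$, $N(x_a\s)=2q+1$ and $N(x_{a+b}\s)=N(x_ax_{a+b}\s)=1$.
\end{enumerate}
\end{lemme}

\begin{preuve}
1. Take a shortest path from $p$ to $f_0$; its length is $d\leq3$. All its vertices are strictly nearer to one end of $f_0$, and those of its image under $y$ are strictly nearer to the other end. So the two paths are disjoint. With the edges $f_0$ and $\{p,yp\}$ they form a cycle of length $2d+2$, and hence $d=3$.

2. Let $y=u\s$, where $u=x_a(r)z(r',0)$ and $r,r'\in\F_2$. The point $p_0$ is absolute. By part~1, the other absolute points correspond to the $v\in U$ such that $yvp_\infty=vl_\infty$, that is, $v^{-1}u\s(v)\in U_a$.

Write $v=x_a(\alpha)x_b(\beta)w$ with $w\in K$. Modulo $K$, the condition says that $\beta=\alpha^{2\theta}$. Then $\beta^\theta=\alpha$, and (\ref{comm}) gives
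\begin{align*}
v^{-1}u\s(v)&=x_b(\beta)\,x_a(\alpha+r)\,x_b(\beta)\,x_a(\alpha)\,z(r',0)\,w\s(w)\\
&=x_a(r)\;z\big(r'+(\alpha+r)\beta,\ (\alpha^2+r)\beta\big)\;w\s(w).
\end{align*}
The endomorphism $w\mapsto w\s(w)$ of $K$ has kernel and image $K^\s=\{z(t,t^{2\theta})\mid t\in\F_q\}$. So there are $q$ choices of $w$ if $r'+(\beta+r)\alpha^2=(\alpha^2+r)\beta$, and none otherwise. This equation reads $r'=r(\alpha+\alpha^\theta)^2$. Therefore
$$N(y)=1+q\cdot\big|\{\alpha\in\F_q\mid r(\alpha+\alpha^\theta)=r'\}\big|.$$
The case $r=0$ is clear. If $\alpha^\theta=\alpha$, then $\alpha=\alpha^{2\theta^2}=\alpha^2$, so $\alpha+\alpha^\theta=0$ has exactly two solutions. Finally $\alpha+\alpha^\theta=1$ has none, since over $\F_2$ the left side has trace $0$ and the right side has trace $2n+1=1$.
\end{preuve}

\subsection{The outer classes}

\begin{proposition}\label{classes}
The assignment
$$\s\mapsto1,\qquad x_a\s\mapsto\rho,\qquad x_{a+b}\s\mapsto\rho^2,\qquad x_ax_{a+b}\s\mapsto\rho^{-1},\qquad s\s\mapsto s\quad(s\in A_i^\#)$$
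is a bijection from the outer classes to the classes of $S$. If $y\mapsto s$, then $|\Cen_G(y)|=|\Cen_S(s)|$.
\end{proposition}

\begin{preuve}
For $s\in A_i^\#$, the odd part of $s\s$ is $s$ and its $2$-part is $\s$. So $\Cen_G(s\s)=\Cen_S(s)$, and two such elements $s\s,s'\s$ are conjugate if and only if $s,s'$ are conjugate in $S$. This gives $q-1$ outer classes. The first four elements have squares of orders $1,4,2,4$, so (\ref{defsh}) gives their centralizer orders. The second and fourth are not conjugate, by Lemma~\ref{count}. We have found $q+3$ outer classes, and by the Shintani correspondence there are no more.
\end{preuve}

In the rest of this section we use this bijection to {\it identify class functions on $G\s$ with class functions on $S$}. The identification preserves scalar products. Put
$$\W_\pm=\tfrac12(1\mp\sqrt{-1})\,\W+\tfrac12(1\pm\sqrt{-1})\,\Wb.$$
This is a unitary change of basis, with $\W_++\W_-=\W+\Wb$. The rows of Table~\ref{outer} are then, in order,
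\begin{equation}\label{basis}
1,\quad\St,\quad\W_+,\quad\W_-,\quad X_\lambda,\quad Y_\lambda,\quad Z_\lambda .
\end{equation}
They form an orthonormal basis and are positive at $\s$. So Theorem~\ref{main} will follow once we show that each row is an extension of the stated character.

\subsection{The outer values of $\widetilde\theta_1$}

\begin{proposition}\label{th1}
The character $\theta_1$ is $\s$-stable, $\widetilde\theta_1=\W_+$, and for all $y\in G\s$ we have
\begin{equation}\label{trace}
N(y)=q+1+2\theta\,\widetilde\theta_1(y).
\end{equation}
\end{proposition}

\begin{preuve}
Let $M$ be the adjacency operator of $\Gamma$. Its eigenspaces $V_\mu$ are $\G$-modules. On the span of the points, $M^2-(q+1)$ is the collinearity operator. For $\mu\neq0$, the projection to that span maps $V_\mu$ isomorphically onto the $\mu^2$-eigenspace of $M^2$. By \S\ref{quad}, the non-zero eigenvalues of $M$ are therefore $\pm(q+1)$ and $\pm2\theta$. The space $V_{q+1}$ consists of the constants, and $V_{2\theta}$ affords an extension $\psi$ of $\theta_1$.

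The operator equal to $1$ on points and $-1$ on lines anticommutes with $M$ and with $y$. So $y$ has opposite traces on $V_\mu$ and $V_{-\mu}$, and
$$\Tr(yM)=2(q+1)+4\theta\,\psi(y).$$
This trace also counts the vertices adjacent to their image under $y$. They form a $y$-stable set, so half of them are points. This proves~(\ref{trace}) for $\psi$. In particular the values of $\psi$ are rational, hence integers. By Lemma~\ref{count}, $\psi=\W_+$ on the first four classes.

Now let $y=s\s$ with $s\in A_i^\#$. The group $A_i$ permutes the absolute points of $y$.
\begin{itemize}
\item If $i=1,2$, it acts freely on the points by~(c). So $N(y)\equiv0\pmod{d_i}$.
\item If $i=0$, each element of $A_0^\#$ has four distinct eigenvalues by~(\ref{units}), so $A_0$ acts freely outside the four points $\cyc{e_k}$. Among these, $p_0$ and $p_\infty$ are absolute. The other two are collinear with $p_0$, so they are not, by Lemma~\ref{count}. Thus $N(y)\equiv2\pmod{d_0}$.
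\end{itemize}
By~(\ref{trace}), $\psi(y)$ is congruent modulo $d_i$ to $0,1,-1$ for $i=0,1,2$ respectively. Since $\psi$ has norm~$1$, we also have $\psi(y)^2\leq|\Cen_G(y)|=d_i$. Here $A_i\neq1$, so $d_i\geq5$ and $|\psi(y)|<d_i-1$. The congruences are therefore equalities.
\end{preuve}

\begin{lemme}\label{stable}
The characters $\theta_4$, $\theta_5$ and $\chi_\lambda$, for $\lambda\in E_1\cup E_2$, are $\s$-stable.
\end{lemme}

\begin{preuve}
As $\s$ fixes $1$ and $\theta_1$ and preserves degrees, (d) shows that it fixes $\theta_4$ and $\theta_5$ and permutes the $\chi_5(k)$. Let $\lambda\in E_i$. After conjugating $T$ we may assume that $T=\Cen_G(A_i)$, which is $\s$-stable. The value of $\chi_\lambda$ at an element of $T^\#$ depends only on its component in the Hall subgroup $A_i$, and $\s$ fixes this component. So $\chi_\lambda^\s=\chi_\lambda$ by~(c).
\end{preuve}

\subsection{The characters induced from $B\semi\s$}

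\begin{proposition}\label{borel}
We have $\widetilde\chi_\lambda=X_\lambda$ for $\lambda\in E_0$, and $\widetilde\theta_4=\St$. An element $y\in G\s$ fixes $1+\widetilde\theta_4(y)$ flags.
\end{proposition}

\begin{preuve}
Extend $\phi=\phi_{j,(2\theta-1)j}$ to $\B=B\semi\s$ by $\phi(\s)=1$; we allow $j=0$. The value of $I=\Ind_{\B}^{\G}\phi$ at $y$ is the sum of $\phi(g^{-1}yg)$ over the flags $gf_0$ fixed by $y$.

The involution $\s$ fixes $N(\s)=q^2+1$ flags, which must be those of the orbit $Sf_0$. If $s\in S$ has odd order, a flag is fixed by $s\s$ if and only if it is fixed by both $s$ and $\s$. Hence $I(s\s)=(\Ind_{S\cap B}^S\phi)(s)$.

Each of the three remaining representatives $y=u\s$ fixes only $f_0$. Indeed, by Lemma~\ref{count} another fixed flag would be $vf_\infty$ with $v\in U$. Then $v^{-1}u\s(v)=1$, and $y=v\s v^{-1}$ would be an involution. So $I(y)=1$.

By \S\ref{suz}, it follows that $I=X_\lambda$ when $\phi$ restricts to $\lambda\in E_0$; in this case $I$ extends $\chi_\lambda$. For $\phi=1$ we get $I=1+\St$, so $\St$ is an element of norm~$1$ in $L$. By~(a), some extension of $\theta_4$ has scalar product $1$ with $1+\St$. That extension is therefore $\St$.
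\end{preuve}

\subsection{The remaining characters}\label{last}

Put $\Phi_\lambda=-Y_\lambda$ for $\lambda\in E_1$ and $\Phi_\lambda=Z_\lambda$ for $\lambda\in E_2$. There are $m=q/2$ of these functions.

\begin{lemme}\label{parity}
Let $\lambda\in E_1\cup E_2$. Then $\W_--\Phi_\lambda$ lies in $L$, and its scalar product with any extension of $\theta_5$ or of $\chi_\lambda$ is odd.
\end{lemme}

\begin{preuve}
Let $\lambda\in E_i$ and $\Delta=\Ind_{A_i}^S(1-\lambda)$. This function equals $4-[\lambda]$ on $A_i^\#$ and vanishes on the classes that do not meet $A_i^\#$. From the table of $S$ we read
$$\Delta=1-\St\pm(\W_++\W_--\Phi_\lambda),$$
with the upper sign for $i=1$. We know that $1,\St,\W_+$ are extensions of $1,\theta_4,\theta_1$, so it suffices to prove the assertions for $\Delta$.

Let $\xi$ be an extension of a $\s$-stable $\chi\in\Irr(G)$. In a module affording $\xi$, let $\chi_+$ and $\chi_-$ be the characters of $A_i$ on the eigenspaces of $\s$ for $1$ and $-1$. For $s\in A_i$ we have $\chi(s)=\chi_+(s)+\chi_-(s)$ and $\xi(s\s)=\chi_+(s)-\chi_-(s)$. By Frobenius reciprocity in $S$,
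$$\cyc{\xi,\Delta}=\cyc{\chi_+-\chi_-,1-\lambda}_{A_i}\equiv\cyc{\chi,1-\lambda}_{A_i}\pmod2.$$
These numbers are integers, so $\Delta\in L$. The right side depends only on the values of $\chi$ on $A_i^\#$, where $\theta_5=1$ and $\chi_\lambda=[\lambda]$. It is thus $1$ for $\chi=\theta_5$ and $-1$ for $\chi=\chi_\lambda$.
\end{preuve}

\begin{proposition}\label{th5}
We have $\widetilde\theta_5=\W_-$. Moreover $\widetilde\chi_\lambda=Y_\lambda$ for $\lambda\in E_1$, and $\widetilde\chi_\lambda=Z_\lambda$ for $\lambda\in E_2$.
\end{proposition}

\begin{preuve}
If $q=2$, then $\theta_5$ is the sign character of $G\simeq\mathfrak S_6$ and $\widetilde\theta_5(g\s)=\theta_5(g)$. The conjugates of $x_a$ and $x_b=\s(x_a)$ generate $G$, so $\theta_5$ is $-1$ on $x_a$ and on its conjugate $x_{a+b}$. This gives $\widetilde\theta_5=\W_-$.

Let $q>2$, so that $m$ is even. An extension $\xi$ of $\theta_5$ is orthogonal to $1$, $\St$, $\W_+$ and the $X_\lambda$, which extend other characters. In the basis~(\ref{basis}) we therefore have
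$$\xi=c_0\W_-+\sum_\lambda c_\lambda\Phi_\lambda,\qquad |c_0|^2+\sum_\lambda|c_\lambda|^2=1.$$
Choose the sign of $\xi$ so that $\operatorname{Re}c_0\geq0$. By Lemma~\ref{parity}, each $c_0-c_\lambda$ is an odd integer. As $m>1$, this excludes $c_0=0$. Hence $|c_\lambda|<1$, so $-1<c_0-c_\lambda<2$, and $c_0-c_\lambda=1$. Thus all the $c_\lambda$ equal one number $c$, and $c_0=1+c$.

The element $y=x_{a+b}\s$ has order~$4$ and is inverted by $\s$, so $\xi(y)\in\Z$. On the other hand,
$$\xi(y)=-(1+c)\theta-c\,\frac{q+2\theta}4\,(2\theta-1)-c\,\frac{q-2\theta}4\,(2\theta+1)=-\theta-c\,\theta q.$$
So $c$ is rational, and its denominator is a power of~$2$. The equation $(1+c)^2+mc^2=1$ gives $c=0$ or $c=-2/(m+1)$. Since $m+1$ is odd and greater than~$1$, we get $c=0$ and $\xi=\W_-$.

Now let $q$ be arbitrary. As $\W_-=\widetilde\theta_5$, Lemma~\ref{parity} shows that $\Phi_\lambda$ lies in $L$ and is not orthogonal to the extensions of $\chi_\lambda$. It has norm~$1$, so these extensions are $\pm\Phi_\lambda$.
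\end{preuve}

Propositions~\ref{th1}, \ref{borel} and~\ref{th5} account for every member of the basis~(\ref{basis}). This completes the proof of Theorem~\ref{main}.

\section{Shintani descents and roots of unity}\label{shin}

\subsection{Descents of the unipotent characters}

For a class function $\varphi$ on $G\s$, put $\Sh\varphi=\varphi\circ\sh^{-1}$. With $\zeta_0=(-1-\sqrt{-1})/\sqrt2$ we have
$$\W_+=-(\overline{\zeta_0}\,\W+\zeta_0\Wb)/\sqrt2,\qquad \W_-=-(\zeta_0\W+\overline{\zeta_0}\,\Wb)/\sqrt2.$$

\begin{theoreme}\label{desc}
We have $\Sh1=1$ and $\Sh\widetilde\theta_4=\St$. The pair $(\Sh\widetilde\theta_1,\Sh\widetilde\theta_5)$ is $(\W_+,\W_-)$ for $n$ even and $(\W_-,\W_+)$ for $n$ odd.
\end{theoreme}

\begin{preuve}
The element $\sh(y)$ has the order of $y^2$, and the four functions are constant on each $A_i^\#\s$. So we need only decide whether $\sh(x_a\s)$ is conjugate to $\rho$ or to $\rho^{-1}$.

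Take $\alpha\in\F_4\setminus\F_2$ and put $\beta=\alpha^{2\theta}$. Then $\beta^\theta=\alpha+1$, so $x=x_a(\alpha)x_b(\beta)$ satisfies $x^{-1}F(x)\in x_a\mathbf K$. By the Lang--Steinberg theorem in $\mathbf K$, we may multiply $x$ by an element of $\mathbf K$ to obtain $x^{-1}F(x)=x_a$. Then (\ref{comm}) gives
$$\sh(x_a\s)=x\,x_ax_b\,x^{-1}=x_ax_b\,z(\alpha+\beta,\alpha^2+\beta).$$
For $n$ even, $\beta=\alpha^2$ and this is $x_ax_bx_{a+b}=\rho$. For $n$ odd, $\beta=\alpha$ and this is $x_ax_bx_{2a+b}=\rho^{-1}$.
\end{preuve}

\subsection{The roots of the cuspidal characters}

Let $\mathbf X$ be the Deligne--Lusztig curve of flags $f$ over $\overline\F_2$ such that $f$ and $F(f)$ are distinct and have the same line. We let $s\in S$ act on its $\ell$-adic cohomology by $(s^{-1})^*$, and identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$. By~\cite{Lusztig}, $H^0_c(\mathbf X)=0$, the space $H^1_c(\mathbf X)$ affords $\St+\W+\Wb$, and $H^2_c(\mathbf X)$ affords~$1$. The roots $\omega_\W$ and $\omega_{\Wb}$ are defined by writing the eigenvalues of $F^2$ on the two cuspidal summands as $\omega_\W\sqrt q$ and $\omega_{\Wb}\sqrt q$.

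\begin{theoreme}\label{roots}
The pair $(\omega_\W,\omega_{\Wb})$ is $(\overline{\zeta_0},\zeta_0)$ for $n$ even and $(\zeta_0,\overline{\zeta_0})$ for $n$ odd.
\end{theoreme}

\begin{preuve}
We use the fixed point argument of Digne and Michel~\cite{DM}. Let $s=\sh(y)$, with $x$ as in~(\ref{defsh}). By the Lefschetz formula, the alternating trace of $sF^2$ on $H^*_c(\mathbf X)$ is the number of $f\in\mathbf X$ with $F^2(f)=sf$. Write $f=xf'$. The conditions say that $f'$ is defined over $\F_q$, and that $f'$ and $yf'$ are distinct and have the same line. In other words, $f'=\{p,yp\}$ for an absolute point $p$, and $y$ does not fix $f'$. By~(\ref{trace}) and Proposition~\ref{borel}, the trace is
$$N(y)-1-\widetilde\theta_4(y)=q-\St(s)+2\theta\,(\Sh\widetilde\theta_1)(s).$$
Comparing the coefficients of $\W$ and $\Wb$ gives $\omega_\W\W+\omega_{\Wb}\Wb=-\sqrt2\,\Sh\widetilde\theta_1$. We conclude by Theorem~\ref{desc}.
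\end{preuve}

\begin{remarque}
These are the formulas stated in~\cite[Th.~4.1 and~4.2]{Br}. Unlike Theorem~\ref{main}, they depend on conventions. Replacing $\sh(y)$ by its inverse, which is how the correspondence is defined in~\cite[\S2.1.3]{Br}, exchanges $\W$ and $\Wb$ in Theorem~\ref{desc}. Letting $s$ act by $s^*$ exchanges them in Theorem~\ref{roots}.
\end{remarque}

\section*{Appendix}

The character table of $S=\Su(q)$ is as follows~\cite[Th.~13]{Suzuki}.
{\small
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c|c|c|c|c}
&1&\rho&\rho^2&\rho^{-1}&s\in A_0^\#&s\in A_1^\#&s\in A_2^\#\\\hline
1&1&1&1&1&1&1&1\\
\St&q^2&0&0&0&1&-1&-1\\
\W&\theta(q-1)&\theta\sqrt{-1}&-\theta&-\theta\sqrt{-1}&0&1&-1\\
\Wb&\theta(q-1)&-\theta\sqrt{-1}&-\theta&\theta\sqrt{-1}&0&1&-1\\
X_\lambda,\ \lambda\in E_0&q^2+1&1&1&1&[\lambda](s)&0&0\\
Y_\lambda,\ \lambda\in E_1&(q-1)(q-2\theta+1)&-1&2\theta-1&-1&0&-[\lambda](s)&0\\
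Z_\lambda,\ \lambda\in E_2&(q-1)(q+2\theta+1)&-1&-2\theta-1&-1&0&0&-[\lambda](s)
\end{array}$$}

\begin{thebibliography}{99}
\bibitem{BrNote} O.~Brunat, Sur les caract\`eres du groupe de Suzuki, {\it C. R. Acad. Sci. Paris, Ser. I} {\bf 339} (2004), 95--98.
\bibitem{Br} O.~Brunat, The Shintani descents of Suzuki groups and consequences, arXiv:math/0511580 (2005).
\bibitem{Carter} R.~W.~Carter, {\it Simple groups of Lie type}, Wiley, 1972.
\bibitem{DM} F.~Digne and J.~Michel, Fonctions $L$ des vari\'et\'es de Deligne--Lusztig et descente de Shintani, {\it M\'em. Soc. Math. France} {\bf 20} (1985).
\bibitem{Eno} H.~Enomoto, The characters of the finite symplectic group $\operatorname{Sp}(4,q)$, $q=2^f$, {\it Osaka J. Math.} {\bf 9} (1972), 75--94.
\bibitem{Harper} S.~Harper, Shintani descent, simple groups and spread, arXiv:2008.02558 (2020).
\bibitem{HT} T.~Hayata and T.~Tsushima, Intersection distributions of semilinear symplectic maps and a comparison with odd orthogonal groups, arXiv:2612.01516 (2026).
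\bibitem{HNST} A.~J.~Hoffman, M.~Newman, E.~G.~Straus and O.~Taussky, On the number of absolute points of a correlation, {\it Pacific J. Math.} {\bf 6} (1956), 83--96.
\bibitem{Lusztig} G.~Lusztig, Coxeter orbits and eigenspaces of Frobenius, {\it Invent. Math.} {\bf 38} (1976), 101--159.
\bibitem{PT} S.~E.~Payne and J.~A.~Thas, {\it Finite generalized quadrangles}, Pitman, 1984.
\bibitem{Suzuki} M.~Suzuki, On a class of doubly transitive groups, {\it Ann. of Math.} {\bf 75} (1962), 105--145.
\bibitem{TTV} B.~Temmermans, J.~A.~Thas and H.~Van Maldeghem, On collineations and dualities of finite generalized polygons, {\it Combinatorica} {\bf 29} (2009), 569--594.
\end{thebibliography}

\end{document}
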